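# The modularity of total termination: a solution of RTA Problem 86

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zantema asked in 1995 whether the disjoint union of two totally terminating term rewriting systems is totally terminating. This was known when one system is non-duplicating. We prove it for all systems over countable signatures, also in the presence of equations and relative rules. For arbitrary signatures we give an exact criterion, and a counterexample with $\aleph_1$ symbols. Over finite signatures, decidable orders can be combined into a decidable order. We also bound the ordinal needed for the union and show that the bound is attained. The main construction adapts the predicate sequences that Kahrs introduced for infinitary rewriting.

## 1. Introduction

A term rewriting system (TRS) $R$ is *totally terminating* if there is a well-order $>$ on ground terms, closed under contexts, such that $l\sigma>r\sigma$ for all rules $l\to r$ and all ground substitutions $\sigma$. Orders of this kind are the ones used in ordered completion and superposition.

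Problem 86 of the RTA list [2], posed by Zantema in April 1995, asks:

> Is the union of two totally terminating rewrite systems, which do not share any symbols, totally terminating?

### Previous results

Ferreira and Zantema [3] proved that the answer is yes if at least one system is *non-duplicating*, that is, no variable occurs more often on the right of a rule than on its left. The list records this result and asks what happens when variables are duplicated. I know of no later progress on the question.

In related work, Rubio [7] extends orders on disjoint signatures to their union, preserving some of their properties. Baader [1] combines, under side conditions, ground-total orders that are compatible with equational theories. The difficulty in Problem 86 is that one total order must orient every instance of every rule, including instances by terms that mix both signatures.

### New results

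We allow weak rules as well as strict ones, which covers relative termination and termination modulo equations. A *model* is a well-ordered, strictly monotone algebra that has no greatest element and satisfies the rules. A TRS is totally terminating exactly when it has a model (Lemma 5). We write $\uplus$ for union over disjoint signatures, and work in ZFC.

**Theorem 1.** The disjoint union of any family of totally terminating TRSs, each over a countable signature, is totally terminating. More generally, if systems of strict and weak rules over disjoint countable signatures have models, then so does their union.

For a system $P$, let $C(P)$ be the class of cofinalities of its models.

**Theorem 2.** For signatures of arbitrary size:

1. $C(\biguplus_i P_i)=\bigcap_i C(P_i)$. Thus a disjoint union has a model if and only if its components have models of one common cofinality.
2. If $R_1$ and $R_2$ are totally terminating and one has a finite signature, then $R_1\uplus R_2$ is totally terminating.
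3. There are totally terminating TRSs, with $\aleph_0$ and $\aleph_1$ symbols respectively, whose disjoint union is not totally terminating.

Theorems 1 and 2 answer Problem 86 for every pair of signature sizes.

**Theorem 3.** If two TRSs over disjoint finite signatures are totally terminating by decidable orders, then so is their union.

Let $o(R)$ be the least order type of a model of $R$. Such least ordinals are studied in [3].

**Theorem 4.** For totally terminating TRSs over countable signatures,
$$o(R_1\uplus R_2)\le \max\bigl(o(R_1),o(R_2)\bigr)^{\omega},$$
and there are systems for which equality holds.

### The idea

To prove modularity of convergence, Kahrs [5, §9.1] simulates a mixed reduction inside one component. Each foreign subterm is replaced by one of two native terms $l\to r$. The choice is made by an ordinal-indexed predicate that can switch from $l$ to $r$ but never back. Equal subterms receive equal replacements, so non-linear rules survive. The hypothesis on the native system then constrains the resulting transfinite sequence.

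We apply this device to values in a model. A foreign object of ordinal rank $\xi$ is replaced by a high value before time $\xi$, and by the least value from then on. A native term over such objects then has a non-increasing sequence of values, its *trace*. Well-foundedness forces a trace to change only finitely often.

The new step is to make the traces themselves into an algebra. Finiteness lets us count them and so prescribe the order type. Two models of the same order type can then be superimposed, much as models of equal cardinality are in the Nelson–Oppen method [6].

## 2. Preliminaries

Symbols have finite arity, and $T(\Sigma)$ is the set of ground terms. Every signature is assumed to contain a constant, one being added if necessary. Unused constants do not affect the existence of models.

A *monotone algebra* is a nonempty linearly ordered set with operations that are strictly increasing in each argument. A *system* $P=(R,W)$ consists of a set $R$ of strict rules and a set $W$ of weak rules. An algebra *satisfies* $P$ if, under every valuation, $l>r$ for each rule in $R$ and $l\ge r$ for each rule in $W$. An equation is a pair of weak rules, and a TRS is a system with $W=\emptyset$.

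A *model* of $P$ is a well-ordered monotone algebra that satisfies $P$ and has no greatest element. The last condition excludes, in particular, the one-point algebra, which satisfies all weak rules.

A strictly increasing self-map of a well-order never moves an element down. Hence every model satisfies
$$f(a_1,\dots,a_n)\ge a_i. \tag{1}$$

We write $\oplus$ and $\otimes$ for the natural sum and product of ordinals. They are associative and commutative, and $\otimes$ distributes over $\oplus$. The sum is strictly increasing in each argument, as is the product on nonzero arguments. Every ordinal $\omega^e$ is closed under $\oplus$. Interpreting each symbol as the natural sum of its arguments, with constants interpreted as $0$, makes $\omega^e$ a monotone algebra, the *sum algebra*. The symbols $+$, $\cdot$ and exponentiation denote ordinary ordinal arithmetic.

A product $A\times B$ of monotone algebras has componentwise operations and is ordered lexicographically, comparing first components first. It is again a monotone algebra.

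The next lemma is standard [3, 8]. We include the proof because we reuse its construction.

**Lemma 5.** A TRS is totally terminating if and only if it has a model.

*Proof.* Given a witnessing order on $T(\Sigma)$, the product $T(\Sigma)\times\omega$ with the sum algebra is a model.

Conversely, let $A$ be any monotone algebra satisfying the rules, and fix a well-order on $\Sigma$. Define $>_A$ on ground terms by comparing, in turn:

1. their values in $A$;
2. their sizes;
3. their root symbols;
4. their argument tuples, lexicographically using $>_A$.

This recursion on size defines a linear order. It is closed under contexts and orients all ground instances of the rules.

Suppose that $A$ satisfies (1) and that the values of ground terms are well-ordered. Both conditions hold in a model. Call the pair (value, size) the rank of a term. Ranks are well-ordered, and by (1) proper subterms have smaller rank. Terms of a given rank are compared by root symbol and then by fixed-length tuples of terms of smaller rank. By induction on rank, $>_A$ is a well-order. ∎

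We also use Higman's theorem [4] in the following form. Let $\Sigma$ be finite and let $Z$ be a well-ordered set of further constants. Let $\trianglelefteq$ be the least quasi-order on $T(\Sigma\cup Z)$ that is closed under contexts, contains the order of $Z$, and satisfies $t_i\trianglelefteq f(t_1,\dots,t_n)$. Then every infinite sequence $s_0,s_1,\dots$ of terms has $s_i\trianglelefteq s_j$ for some $i<j$.

In a monotone algebra that satisfies (1) and respects the order of $Z$, $s\trianglelefteq t$ implies that the value of $s$ is at most that of $t$. This gives:

**(H)** A monotone algebra over a finite signature that satisfies (1) and is generated by a well-ordered subset is well-ordered.

## 3. The algebra of traces

Let $A$ be a model of $P$, with least element $\bot$, and let $\kappa$ be an infinite cardinal. A *trace* is a non-increasing function $u:\kappa\to A$. We compare two traces at the first position where they differ, and define operations pointwise:
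$$f(u_1,\dots,u_n)(\xi)=f\bigl(u_1(\xi),\dots,u_n(\xi)\bigr).$$

**Lemma 6.** The traces form a well-ordered monotone algebra that satisfies $P$.

*Proof.* Monotonicity of $A$ shows that the operations map traces to traces.

Suppose one argument is replaced by a larger trace, with first difference at $\xi$. The result is unchanged before $\xi$ and strictly larger at $\xi$. So the operations are strictly increasing.

Terms are evaluated pointwise. A strict rule therefore holds strictly at every position, and a weak rule holds weakly at every position. Both then hold in the order on traces. The number of occurrences of a variable plays no role here.

Finally, suppose $u_0>u_1>\cdots$. Let $\xi_0$ be the first position at which these traces do not all agree. The values $u_n(\xi_0)$ are non-increasing in $n$ and not all equal. So they are eventually equal to some $a_0<u_0(\xi_0)$.

Discard finitely many traces so that all remaining ones have value $a_0$ at $\xi_0$. Let $v$ be the first remaining trace. Repeating the argument gives a position $\xi_1>\xi_0$ and an eventual value $a_1$ with
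$$a_1<v(\xi_1)\le v(\xi_0)=a_0 .$$
Continuing in this way gives $a_0>a_1>\cdots$ in $A$, a contradiction. ∎

To control the order type, we give each trace a deadline after which it may no longer change. The deadline depends only on the initial value.

**Lemma 7 (stretching).** Let $A$ be a model of $P$, and let $\kappa>|A|$ be a cardinal with $\operatorname{cf}\kappa=\operatorname{cf}A$. Then $P$ has a model of order type exactly $\kappa$.

*Proof.* Let $\mu$ be the common cofinality. Choose strictly increasing cofinal sequences $(a_i)_{i<\mu}$ in $A$ and $(\kappa_i)_{i<\mu}$ in $\kappa$. Put $d(a)=\kappa_i$, where $i$ is least with $a\le a_i$. Then $d:A\to\kappa$ is weakly increasing and unbounded. Define
$$B=\{\,u \text{ a trace}: u\text{ is constant on }[\,d(u(0)),\kappa)\,\}.$$

*$B$ is a subalgebra.* Constant traces lie in $B$. Let $v=f(u_1,\dots,u_n)$ with all $u_i\in B$. By (1), $v(0)\ge u_i(0)$, so $d(v(0))\ge d(u_i(0))$. Thus every $u_i$, and hence $v$, is constant from $d(v(0))$ on.

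*Proper initial segments of $B$ have size less than $\kappa$.* Each is contained in $B_a=\{u\in B:u(0)\le a\}$ for some $a$. Since $A$ is well-ordered, a trace takes only finitely many values. It is determined by these values and the positions where they first occur. For $u\in B_a$ those positions are at most $d(a)$. As $A$ is infinite,
$$|B_a|\le\max(|A|,|d(a)|)<\kappa .$$

*$B$ has at least $\kappa$ elements.* For $0<\xi<\kappa$, choose $a>\bot$ with $d(a)\ge\xi$. The two-valued trace that equals $a$ before $\xi$ and $\bot$ from $\xi$ on belongs to $B$. Different $\xi$ give different traces.

Hence $B$ has order type $\kappa$. In particular it has no greatest element, so it is a model by Lemma 6. ∎

## 4. Modularity

**Proof of Theorem 2(1).** A model of the union is a model of each component, which gives one inclusion.

Conversely, let each $P_i$ have a model $A_i$ of cofinality $\mu$. Choose a cardinal $\kappa$ of cofinality $\mu$ that exceeds every $|A_i|$, for example $\aleph_{\gamma+\mu}$ with $\gamma$ large. By Lemma 7, each $P_i$ has a model whose underlying ordered set is the ordinal $\kappa$. The signatures are disjoint, so these interpretations together form one monotone algebra on $\kappa$. Each rule uses symbols of only one component and holds for all valuations in $\kappa$. So this algebra is a model of the union, of cofinality $\mu$. ∎

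**Proposition 8.** Suppose that $P$ has a model.

- (a) If its signature is countable, then $\omega\in C(P)$.
- (b) If its signature is finite, then $C(P)$ contains every infinite regular cardinal.

*Proof.* Let $A$ be a model.

(a) Close $\{\bot\}$ under the operations and under the successor function of the well-order $A$. The result is a countable subalgebra without a greatest element. It is a model of cofinality $\omega$.

(b) Let $\mu$ be infinite and regular. We add large constants by compactness (compare [1]). Take new constants $z_\xi$ for $\xi<\mu$, and consider these universal first-order axioms:

- the order is linear, the operations are strictly increasing, and (1) holds;
- the rules of $P$ hold;
- $z_\eta>t$, for every $\eta<\mu$ and every ground term $t$ over $\Sigma\cup\{z_\xi:\xi<\eta\}$.

Any finite set of these axioms can be satisfied in $A$. Indeed, $A$ has no greatest element, so we can choose the finitely many relevant $z_\xi$ in increasing order of index.

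By compactness some structure satisfies all the axioms, and so does its subalgebra $B$ generated by the $z_\xi$. The sequence $(z_\xi)$ is strictly increasing and cofinal in $B$. By (H), $B$ is well-ordered. It is therefore a model of cofinality $\mu$. ∎

**Proof of Theorems 1 and 2(2).** Combine Theorem 2(1) and Lemma 5 with Proposition 8(a) and 8(b), respectively. ∎

The criterion also contains the theorem of Ferreira and Zantema. Let $R$ be non-duplicating with a model $A$, and let $\mu$ be infinite and regular. The sum algebra $\mu$ satisfies the rules weakly, so $\mu\times A$ is a model of cofinality $\mu$.

Here are two consequences for the orders used in automated deduction. A *reduction order* is a well-founded order on terms with variables that is closed under contexts and substitutions.

**Corollary 9.** Ground-total reduction orders $\succ_i$ over pairwise disjoint countable signatures are all contained in one ground-total reduction order over the union.

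*Proof.* Apply Theorem 1 to the systems $\{l\to r:l\succ_i r\}$, obtaining a ground order $>$. Put $s\succ t$ if $s\sigma>t\sigma$ for all ground substitutions $\sigma$. ∎

**Corollary 10.** For $i=1,2$, let $R_i$ be a TRS and $E_i$ a set of equations over $\Sigma_i$, where $\Sigma_1,\Sigma_2$ are countable and disjoint. Suppose that some well-order makes $T(\Sigma_i)/E_i$ a model of $R_i$. If
$$T(\Sigma_1\cup\Sigma_2)/(E_1\cup E_2)$$
admits any well-order with strictly increasing operations, then it admits one that also orients all ground instances of $R_1\cup R_2$.

*Proof.* Theorem 1 gives a common model of the systems $(R_i,E_i)$. Compare equivalence classes first by their values in this model, and then by the given order. ∎

The hypothesis on the combined quotient is clearly necessary. It is the property studied by Baader [1].

## 5. Decidable orders

For finite signatures, (H) supplies well-foundedness. We can therefore run traces in rational time, which makes the construction effective.

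**Proof of Theorem 3.** The models $A_i=T(\Sigma_i)\times\omega$ of Lemma 5 have computable operations and decidable orders. Let $D_i$ consist of the non-increasing step functions $\mathbb Q_{\ge0}\to A_i$ with finitely many steps, each of the form $[q,q')$ or $[q,\infty)$ with rational endpoints.

Two distinct such functions have a first point of difference. Order them by their values there, and define operations pointwise. As in Lemma 6, $D_i$ is a monotone algebra satisfying the rules, and it inherits (1). Its elements have canonical finite descriptions, on which the order and the operations are computable.

The order $D_i$ has a least element and no greatest element. It is also dense. Suppose $u<v$ first differ at $q$. Choose $q'>q$ such that both are constant on $[q,q']$. The function that equals $v$ before $q'$ and $u$ from $q'$ on belongs to $D_i$, and lies strictly between $u$ and $v$.

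Cantor's back-and-forth construction, started by matching the least elements, now gives an order isomorphism $D_1\cong D_2$. It is computable, because each element required by the construction exists and can be found by search.

Transporting the operations of $D_2$ gives a computable monotone algebra $D$ over $\Sigma_1\cup\Sigma_2$. It satisfies (1) and both sets of rules. By (H), the values of ground terms are well-ordered. So the order $>_D$ from the proof of Lemma 5 witnesses total termination of the union, and its recursive definition is a decision procedure. ∎

## 6. A counterexample with uncountably many symbols

We construct one system that forces countable cofinality and another that forbids it.

Let $K$ consist of the rules
$$f_n(x,c_n)\to f_{n+1}(x,x)\qquad(n<\omega).$$

**Lemma 11.**

- (a) In a model of $K$, no element is an upper bound of all the $c_n$.
- (b) Every strictly increasing cofinal sequence $(c_n)_{n<\omega}$ in an ordinal $\omega^e$ extends to a model of $K$ on $\omega^e$. In particular, $K$ has a model on $\omega$.

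*Proof.* (a) If $z\ge c_n$ for all $n$, then
$$f_n(z,z)\ge f_n(z,c_n)>f_{n+1}(z,z)$$
for all $n$, an infinite descent.

(b) Let $k_n(x)$ be the number of $m\ge n$ with $c_m\le x$. It is finite and weakly increasing in $x$. Put
$$f_n(x,y)=\bigl((k_n(x)+1)\otimes(x+1)\bigr)\oplus y .$$
This is strictly increasing in both arguments.

If $c_n\le x$, then $k_n(x)=k_{n+1}(x)+1$, and the rule reduces to $(x+1)\oplus c_n>x$. Otherwise $k_n(x)=k_{n+1}(x)=0$, and the rule reduces to $c_n>x$. ∎

The system $L$ has constants $d_\xi$, unary symbols $a$ and $b_{\xi,n}$, binary symbols $g_{\xi,n}$, and a ternary symbol $h$, for $\xi<\omega_1$ and $n<\omega$. Its rules are
$$g_{\xi,n}(x,b_{\xi,n}(x))\to g_{\xi,n+1}(x,a(x)), \tag{L1}$$
$$h(a(x),a(x),d_\eta)\to h(b_{\xi,n}(x),b_{\eta,n}(x),x)\qquad(\xi<\eta<\omega_1). \tag{L2}$$

**Lemma 12.** In a model of $L$, the set $\{\xi:d_\xi\le z\}$ is countable for every $z$.

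*Proof.* For each $\xi$ there is an $n$ with $b_{\xi,n}(z)>a(z)$. Otherwise (L1) would give
$$g_{\xi,n}(z,a(z))\ge g_{\xi,n}(z,b_{\xi,n}(z))>g_{\xi,n+1}(z,a(z))$$
for all $n$. Let $n(\xi)$ be the least such $n$.

Suppose that $\xi<\eta$, $d_\eta\le z$ and $n(\xi)=n(\eta)=n$. Monotonicity gives
$$h(a(z),a(z),d_\eta)<h(b_{\xi,n}(z),b_{\eta,n}(z),z),$$
contradicting (L2). So $\xi\mapsto n(\xi)$ is injective on the set in question. ∎

**Lemma 13.** $L$ has a model on $\omega_1$.

*Proof.* For each $x<\omega_1$, choose pairwise disjoint infinite sets $N_{x,\xi}\subseteq\omega$ for the countably many $\xi\le x$. For $\xi>x$, put $N_{x,\xi}=\omega$. Let $k(x,\xi,n)$ be the least $k\ge0$ with $n+k\in N_{x,\xi}$.

Write $\hat x=\omega\cdot x$, and define
$$d_\xi=\xi,\qquad a(x)=\hat x+2,\qquad
b_{\xi,n}(x)=\begin{cases}\hat x+3&\text{if }n\in N_{x,\xi},\\ \hat x&\text{otherwise,}\end{cases}$$
$$g_{\xi,n}(x,w)=\bigl(\omega^{\hat x+2}\cdot(k(x,\xi,n)+1)\bigr)\oplus\omega^w,
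\qquad h(u,v,y)=\omega^{u\oplus v}\oplus\omega^{\hat y\oplus\hat y}.$$
All values are countable. All operations are strictly increasing, because $x<y$ implies $\hat x+m<\hat y$ for every finite $m$.

For (L1), put $k'=k(x,\xi,n+1)$. The right side equals $\omega^{\hat x+2}\cdot(k'+2)$.

- If $n\in N_{x,\xi}$, the left side is at least $\omega^{\hat x+3}$.
- Otherwise $k(x,\xi,n)=k'+1$, and the left side equals $\omega^{\hat x+2}\cdot(k'+2)+\omega^{\hat x}$.

For (L2), put $e=\hat x\oplus\hat x$.

- If $\eta\le x$, then $n$ lies in at most one of $N_{x,\xi}$ and $N_{x,\eta}$. The right side is at most $\omega^{e+3}+\omega^e$, and the left side is at least $\omega^{e+4}$.
- If $\eta>x$, the right side is at most $\omega^{e+6}+\omega^e$. The left side is at least $\omega^{\hat\eta\oplus\hat\eta}\ge\omega^{e+8}$.

In every case the left side is larger. ∎

**Proof of Theorem 2(3).** Both $K$ and $L$ are totally terminating, by Lemmas 5, 11(b) and 13. In a model of $K\uplus L$, every $d_\xi$ would lie below some $c_n$, by Lemma 11(a). By Lemma 12, $\omega_1$ would then be a countable union of countable sets, which is impossible. ∎

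By Theorem 1, every countable subsystem of $K\uplus L$ is totally terminating. In particular $K\uplus L$ terminates.

## 7. The ordinal of a union

### The upper bound in Theorem 4

When there are no weak rules, the value of a trace at time $0$ already orients every rule. The rest of the trace can then be compressed to a single ordinal. This compression does not preserve duplicating weak rules, but it gives smaller models. It also gives a second proof of Theorem 1 for two TRSs.

Let $\beta=\max(o(R_1),o(R_2))$. It is infinite, and it is countable by the proof of Proposition 8(a). Choose $b\ge1$ with $\omega^b\le\beta<\omega^{b+1}$. Then $\beta^\omega=\sup_n\omega^{b\cdot n}$.

Let $A$ be a model of $R_i$ of order type at most $\beta$. Choose a weakly increasing unbounded map $d:A\to\omega$, and put
$$B=\{(a,\xi):a\in A,\ \xi<\omega^{b\cdot d(a)}\}.$$
By (1), $B$ is a subalgebra of the product of $A$ with the sum algebra $\beta^\omega$. It is well-ordered, and every rule decreases the first component.

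The initial segment of pairs with first component at most $a$ has order type at most $\beta^{d(a)+1}<\beta^\omega$. On the other hand, $B$ contains intervals of type $\omega^{b\cdot n}$ for arbitrarily large $n$. So $B$ has order type exactly $\beta^\omega$.

Both systems therefore have models on $\beta^\omega$. Superimposing them proves the bound.

### The bound is attained

Put
$$\rho=\omega^{\omega^2},\qquad \theta=\rho\cdot\omega^\omega,\qquad\text{so that}\qquad \theta^\omega=\rho^\omega=\omega^{\omega^3}.$$
We construct countable TRSs $U$ and $V$ with $o(U),o(V)\le\theta$ and $o(U\uplus V)\ge\theta^\omega$. Together with the upper bound, this gives equality in Theorem 4.

**The system $U$** has the rules
$$p(x)\to j(x,x),\qquad q(x)\to p^n(x),\qquad r(x)\to q^n(x)\qquad(n\ge1).$$
It has a model on the nonzero ordinals below $\rho$, given by
$$j(x,y)=x\oplus y,\qquad p(x)=3\otimes x,\qquad q(x)=\omega\otimes x,\qquad r(x)=\omega^\omega\otimes x.$$

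Now take any model of $U$ whose carrier is an ordinal $\mu$. Strict monotonicity and (1) give $j(x,x)\ge j(x,0)+x\ge x\cdot2$. The rules then give $q(x)\ge x\cdot\omega$ and $r(x)\ge x\cdot\omega^\omega$.

Thus $x<\mu$ implies $x\cdot\omega^\omega<\mu$. It follows that $\mu=\omega^e$, where $e'<e$ implies $e'+\omega<e$. So $e$ is a nonzero multiple of $\omega^2$. Consequently:

> Every model of $U$ of order type below $\rho^\omega$ has order type $\rho^k$ for some integer $k\ge1$.

**The system $V$** will exclude these order types. For each limit ordinal $\lambda\le\theta$, fix a strictly increasing sequence $\lambda[n]$ with supremum $\lambda$. With $\gamma,\delta,\varepsilon<\theta$ and $n<\omega$, the rules are
$$s_\gamma(x)\to s_\varepsilon(s_\delta(x))\qquad(\gamma>\varepsilon\oplus\delta),\tag{V1}$$
$$s_{\delta+1}(c_\gamma)\to c_{\gamma+\delta},\tag{V2}$$
$$F_{\lambda,n}(x,c_{\lambda[n]},s_1(x))\to F_{\lambda,n+1}(x,x,c_\lambda)\qquad(\lambda<\theta\text{ a limit}),\tag{V3}$$
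$$f_n(x,c_{\theta[n]})\to f_{n+1}(x,x).\tag{V4}$$

**Lemma 14.** $V$ has a model on $\theta$.

*Proof.* Put $c_\gamma=\gamma$ and $s_\gamma(x)=x\oplus\gamma$. Then (V1) and (V2) hold. Lemma 11(b) provides operations $f_n$ satisfying (V4).

For (V3), fix $\lambda$. Let $k_n(x)\le\omega$ be the number of $m>n$ with $\lambda[m]\le x$. Writing $\mathbf 1(\cdot)$ for the indicator of a condition, put
$$F_{\lambda,n}(x,y,w)=x\oplus y\oplus w\oplus\Bigl(\lambda\otimes\bigl(k_n(x)+\mathbf 1(y\ge\lambda[n])+\mathbf 1(w>\lambda)\bigr)\Bigr).$$
This is strictly increasing in each argument. Its values lie below $\theta$, since $\lambda\otimes(\omega+2)<\theta$.

Let $M$ be the multiplier of $\lambda$ on the right side of (V3). If $x<\lambda$, then $M=k_n(x)$. If $x\ge\lambda$, then $M=\omega+1$. In both cases the multiplier on the left side is $M+1$. Hence the left side is the natural sum of the right side and $\lambda[n]+1$. ∎

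**Lemma 15.** $V$ has no model on $\rho^k$ for any integer $k\ge1$.

*Proof.* Suppose it has one, and put $\tau=\rho^{k-1}$.

*Step 1: $s_\delta(z)<z+\tau$ for all $z$ and all $\delta<\rho$.*

Otherwise the interval $I=[z,s_\delta(z))$ has order type at least $\tau$. Choose $e$ with $\delta<\omega^e<\rho$, and put $\varepsilon_\alpha=\omega^e\cdot\alpha$ for $\alpha<\rho$. For $\alpha<\alpha'<\rho$ we have
$$\varepsilon_\alpha\oplus\delta<\varepsilon_{\alpha'}<\rho.$$
By (V1), the set $s_{\varepsilon_\alpha}(I)$ lies entirely below $s_{\varepsilon_{\alpha'}}(I)$, and all these sets lie below $s_\rho(z)$. Each has order type at least $\tau$. So $s_\rho(z)\ge\tau\cdot\rho=\rho^k$, which is impossible.

*Step 2: if $\lambda<\theta$ is a limit and $z\ge c_{\lambda[n]}$ for all $n$, then $c_\lambda<z+\tau$.*

If $c_\lambda\ge s_1(z)$, then (V3) gives the infinite descent
$$F_{\lambda,n}(z,z,c_\lambda)\ge F_{\lambda,n}(z,c_{\lambda[n]},s_1(z))>F_{\lambda,n+1}(z,z,c_\lambda).$$
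So $c_\lambda<s_1(z)$, and Step 1 applies.

*Step 3: the constants are bounded.*

For $\alpha\le\omega^\omega$, put $z_\alpha=c_0+\tau\cdot2\cdot\alpha$. All these ordinals are below $\rho^k$. We show by induction on $\alpha$ that
$$c_\gamma\le z_\alpha\qquad\text{for all }\gamma<\rho\cdot\alpha .$$

The cases where $\alpha$ is zero or a limit are immediate. Assume the claim for some $\alpha<\omega^\omega$. Then $c_{\rho\cdot\alpha}<z_\alpha+\tau$. This is trivial for $\alpha=0$, and follows from Step 2 otherwise. For $\delta<\rho$, (V2) and Step 1 now give
$$c_{\rho\cdot\alpha+\delta}<s_{\delta+1}(c_{\rho\cdot\alpha})<c_{\rho\cdot\alpha}+\tau\le z_{\alpha+1}.$$
This proves the claim for $\alpha+1$.

Taking $\alpha=\omega^\omega$, we find that $z_{\omega^\omega}$ bounds every $c_\gamma$ with $\gamma<\theta$. This contradicts (V4), by Lemma 11(a). ∎

Thus $U\uplus V$ has no model of order type below $\rho^\omega=\theta^\omega$. This completes the proof of Theorem 4. ∎

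The systems $U$ and $V$ are countably infinite. Whether the bound of Theorem 4 can be lowered for finite TRSs is not determined here.
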